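\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Supp}{\mathop{\rm supp}\nolimits}
\newcommand{\Tr}{\mathop{\rm tr}\nolimits}
\def\eps{\epsilon}

\begin{document}

\title{The Limiting Norm of the Random Parity Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of a graph the sign $1$ and the nonedges the sign $-1$. The $r$-parity tensor assigns to any $r$ distinct vertices the product of the signs of the pairs among them. Brubaker and Vempala bounded its $2$-norm for a random graph by $f(r)\sqrt n\log^{O(r)}n$. We remove the logarithms and determine the constant. For every fixed $r\ge3$ the norm is $(\sqrt{r!}\,\lambda_r+o(1))\sqrt n$, where $\lambda_r$ is the ground state energy of the spherical pure $r$-spin glass. We also prove the bound $(Cr)^{2r}\sqrt n$ for all $r$ and $n$. It follows that approximating the norm suffices to find planted cliques of size $O(r^4n^{1/r})$. The proof combines an induction on the size of the support with a comparison to a Gaussian model.
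\end{abstract}

\section{Introduction}

In the planted clique problem of Jerrum \cite{Je} and Ku\v{c}era \cite{Ku}, all edges among $p$ vertices are added to a random graph $G_{n,1/2}$, and the task is to find these vertices. Known polynomial-time algorithms need $p=\Omega(\sqrt n)$, the threshold reached by Alon, Krivelevich and Sudakov \cite{AKS}. Let $E_{ij}=1$ for edges, $E_{ij}=-1$ for nonedges, and $E_{ii}=0$. Their spectral method works because $E$ has norm $(2+o(1))\sqrt n$ for a random graph \cite{FuK}, while a clique of size $p$ raises the norm to at least $p-1$.

Frieze and Kannan \cite{FK08} proposed using a tensor in place of $E$. The \emph{$r$-parity tensor} and its $2$-norm are
\[
A_{k_1\ldots k_r}=\prod_{1\le i<j\le r}E_{k_ik_j},\qquad
\|A\|_2=\max_{\|x\|=1}A(x,\ldots,x)=\max_{\|x\|=1}\sum_{k_1,\ldots,k_r}A_{k_1\ldots k_r}x_{k_1}\cdots x_{k_r}.
\]
A clique of size $p$ makes the norm at least about $p^{r/2}$, so the question is how large it is without the clique. Frieze and Kannan proved the bound $\sqrt n\log^{O(1)}n$ for $r=3$. Brubaker and Vempala \cite{BV} proved for every $r$ that, with high probability,
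\begin{equation}\label{eq:BV}
\|A\|_2\le C^rr^{(5r-1)/2}\sqrt n\,\log^{(3r-1)/2}n .
\end{equation}
We know of no later improvement of \eqref{eq:BV}.

Much more is known when the entries are independent. The limiting norm of a Gaussian tensor is a spin glass ground state energy \cite{ABC,CS}, Sawhney and Sellke \cite{SS} proved that this limit is universal, and sharp orders are known for unequal variances \cite{DW}. The parity tensor, however, is built from only $\binom n2$ random bits. Its norm is not even exponentially concentrated: a clique of size $O_r(n^{1/r})$ doubles it and occurs with probability $\exp(-O_r(n^{2/r}))$. Sharp bounds for graph matrices \cite{XFQT} do handle such dependence, but they apply to flattenings of $A$, whose norms are polynomially larger when $r\ge3$.

Our main theorem gives the analogue for every $r$ of the constant $2$ in the matrix case. Define
\[
\lambda_r=\min_{z>0}\sqrt{(1+r/z)\log(1+z)}\qquad(r\ge3).
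\]

\begin{theorem}\label{thm:limit}
Fix $r\ge3$ and $\eta>0$, and let $A$ be the $r$-parity tensor of $G_{n,1/2}$. For all large $n$, with probability at least $1-n^{-9}$,
\[
\bigl|\,\|A\|_2-\sqrt{r!}\,\lambda_r\sqrt n\,\bigr|\le\eta\sqrt n .
\]
The same holds for $\max_{\|x\|=1}|A(x,\ldots,x)|$.
\end{theorem}

The constant $\sqrt{r!}\,\lambda_r$ is about $4.06$ for $r=3$ and $8.79$ for $r=4$, and $\lambda_r\sim\sqrt{\log r}$ as $r\to\infty$. It is the same constant as for a symmetric tensor with independent signs. On the way we prove a bound that improves \eqref{eq:BV} over the whole range of $r$.

\begin{theorem}\label{thm:uniform}
There is a constant $C_1$ such that for all $2\le r\le n$, with probability at least $1-n^{-10}$,
\[
\max_{\|x\|=1}|A(x,\ldots,x)|\le(C_1r)^{2r}\sqrt n .
\]
\end{theorem}

We do not determine the best dependence on $r$ when $r$ grows with $n$. Theorem \ref{thm:limit} shows that $(C_1r)^{2r}$ cannot be replaced by anything below $\sqrt{r!}\,\lambda_r$, and the gap between the two remains open.

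Brubaker and Vempala used \eqref{eq:BV} to recover cliques of size $C\alpha^{-2}r^5n^{1/r}\log^3n$ from one vector that attains an $\alpha^r$ fraction of the norm. Theorem \ref{thm:uniform} removes the logarithms here too, at the price of $n$ calls to the approximation algorithm.

\begin{theorem}\label{thm:clique}
Let $2\le r\le n$ and $0<\alpha\le1$. Suppose that for every graph on at most $n$ vertices, with $r$-parity tensor $A$, a number between $\alpha^r\|A\|_2$ and $\|A\|_2$ can be computed in time $T(n,r)$. There is an absolute constant $C_0$ such that a clique of size
\[
p\ge C_0\,\alpha^{-2}r^4n^{1/r}
\]
planted in $G_{n,1/2}$ can be recovered with high probability in time $nT(n,r)+\mathrm{poly}(n)$.
\end{theorem}

\subsection{Overview of analysis}

Section \ref{sec:bound} proves Theorem \ref{thm:uniform}. The argument of \cite{BV} splits each of the $r$ arguments of $A$ into logarithmically many indicator vectors and adds up their contributions. We keep the vector whole and double its support step by step. Orthogonality shows that a step does not increase the main term, and the errors form a geometric series.

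Section \ref{sec:limit} proves Theorem \ref{thm:limit}. As in \cite{SS}, we write a vector as $a+y$, where $a$ is sparse and all coordinates of $y$ are $O(n^{-1/2})$. Having conditioned on the edges that meet the support of $a$, we replace the remaining parities by Gaussians, one vertex at a time. The resulting Gaussian polynomial has unequal variances, and $y$ might profit by concentrating where they are large. Section \ref{sec:bound} controls the sum of the variances along every line of the tensor, and we show that this rules out any profit.

That last step concerns a multi-species spherical spin glass whose covariance need not be convex. Chen and Mourrat \cite{CM} recently found the free energy of such models, and Bates and Sohn \cite{BS} compared ``balanced'' ones with a single species. We need one explicit upper bound, which the appendix proves using Mourrat's contact point method \cite{Mo} and Panchenko's synchronization theorem \cite{Pa15}. Section \ref{sec:clique} proves Theorem \ref{thm:clique}.

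\section{Preliminaries}

The constant $C$ is absolute and $C_r$ depends only on $r$. Both may change from line to line. We write $\|\cdot\|$ for the Euclidean norm, $\circ$ for the coordinatewise product, $x|_S$ for $x$ with the coordinates outside $S$ set to zero, and $(k)_m=k(k-1)\cdots(k-m+1)$. Let $E_j$ be the $j$th row of $E$. For $J\subseteq[n]$, let $E^J$ be the coordinatewise product of the rows indexed by $J$, and put
\[
x^J=\prod_{j\in J}x_j,\qquad \chi(J)=\prod_{\{i,j\}\subseteq J}E_{ij},\qquad
h_k(x)=\sqrt{k!}\sum_{|J|=k}\chi(J)x^J,\qquad Z_k(x)=\bigl(h_k(x\circ E_j)\bigr)_{j\in[n]} .
\]
Then $h_0=1$, and
\begin{equation}\label{eq:grad}
A(x,\ldots,x)=\sqrt{r!}\,h_r(x),\qquad \nabla h_k=\sqrt k\,Z_{k-1},\qquad \sqrt k\,h_k(x)=x\cdot Z_{k-1}(x).
\end{equation}
If $a$ and $y$ have disjoint supports, then
\begin{equation}\label{eq:split}
h_k(a+y)=\sum_{J\subseteq\Supp y,\ |J|\le k}\sqrt{(k)_{|J|}}\;\chi(J)\,y^J\,h_{k-|J|}(a\circ E^J).
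\end{equation}

\subsection{Discretization}

A polynomial is \emph{multilinear} if it is affine in each variable. A norm of a vector of multilinear polynomials is convex in each variable, so its maximum over a box is attained at a corner.

\begin{lemma}\label{lem:net}
Let $|S|\le s$ and $0<\eta\le1$. There is a set $\mathcal N$ of at most $(C/\eta)^s$ points in the unit ball of $\R^S$ such that, for every norm $\|\cdot\|_*$ and every vector $X$ of multilinear homogeneous polynomials of degree $k$,
\[
\max_{\|x\|\le1}\|X(x)\|_*\le(1+\eta)^k\max_{x\in\mathcal N}\|X(x)\|_* .
\]
\end{lemma}
\begin{proof}
Each point of the unit ball lies in a cube of the lattice $(\eta/\sqrt s)\Z^S$ whose corners have length at most $1+\eta$. By comparing volumes, at most $(C/\eta)^s$ lattice points are this short. Divide them by $1+\eta$.
\end{proof}

\subsection{Reduction to off-diagonal blocks}

The next lemma is a version of the random partition argument of \cite{FK08,BV}.

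\begin{lemma}\label{lem:off}
Let $X_1,\ldots,X_n$ be multilinear and homogeneous of degree $k\ge1$, with $X_j$ not involving $x_j$. For all $x$ and $T\subseteq[n]$,
\[
\|X(x)|_T\|\le e\sqrt{k+1}\,\max_{R\subseteq[n]}\|X(x|_R)|_{T\setminus R}\| .
\]
\end{lemma}
\begin{proof}
Omit each element from $R$ independently with probability $\delta=1/(k+1)$. For a unit vector $u$ supported in $T$,
\[
u\cdot X(x)=\delta^{-1}(1-\delta)^{-k}\;\Ex\bigl[u|_{T\setminus R}\cdot X(x|_R)\bigr].
\]
Now use Cauchy--Schwarz, $\Ex\|u|_{T\setminus R}\|\le\sqrt\delta$, and $(1-\delta)^{-k}\le e$.
\end{proof}

\subsection{A concentration bound}

\begin{lemma}\label{lem:conc}
Let $X_1,\ldots,X_N$ be multilinear polynomials in disjoint families of independent uniform signs, and suppose that $\|\nabla X_j\|\le v$ for all $j$ and all values of the signs. Then $\mathrm{Var}\,X_j\le v^2$ and $\Ex e^{u(X_j-\Ex X_j)}\le e^{u^2v^2}$ for all real $u$. For every norm $\|\cdot\|_*\le\|\cdot\|$ and every $t>0$,
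\[
\Pr\bigl[\|X\|_*>\Ex\|X\|_*+2v\sqrt t\,\bigr]\le e^{-t}.
\]
\end{lemma}
\begin{proof}
Let $f$ be a function of independent uniform signs with $\sum_i(f(\sigma)-f(\sigma^{(i)}))_+^2\le4v^2$ everywhere, where $\sigma^{(i)}$ is $\sigma$ with the $i$th sign flipped. The logarithmic Sobolev inequality gives $\Ex e^{u(f-\Ex f)}\le e^{u^2v^2}$ for $u\ge0$ \cite[Section 5.2]{BLM}. This applies to $f=\pm X_j$. It also applies to $f=\|X\|_*$. Indeed, at a given point write $\|X\|_*=w\cdot X$, with $w$ in the dual unit ball, so that $\|w\|\le1$. Flipping the $i$th sign of $X_j$ then lowers $f$ by at most $2|w_j\,\partial_iX_j|$. The tail bound follows from Markov's inequality, and the variance bound is the Poincar\'e inequality.
\end{proof}

\section{A bound without logarithms}\label{sec:bound}

In this section $s$, $s'$ and $t$ range over the powers of two in $[1,2n)$, and
\[
L(s)=\log(2n/s)+4r .
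\]
Besides the Euclidean norm we use the norms
\[
\|z\|_{(t)}^2=\min\bigl\{\sqrt t\,\|z'\|_4^2+\|z''\|^2:\ z=z'+z''\bigr\}.
\]
They are at most the Euclidean norm, and they do not increase when coordinates are set to zero. The all-ones vector satisfies $\|\mathbf 1\|_{(t)}\le(tn)^{1/4}$. By H\"older's inequality,
\begin{equation}\label{eq:top}
\|z|_T\|\le\sqrt2\,\|z\|_{(t)}\qquad\text{whenever }|T|\le t .
\end{equation}
Let $\|\cdot\|_*$ be one of these norms. Put $\theta=1$ for the Euclidean norm and $\theta=3$ for the others. Define
\[
M_k(s)=\max\|Z_k(x)|_S\|,\qquad W_k(s)=\max\|Z_k(x)|_{[n]\setminus S}\|_*,
\]
where both maxima are over $|S|\le s$ and $\|x\|\le1$ with $\Supp x\subseteq S$. The main step bounds $W_k$ in terms of the $M_i$ of lower degree.

\begin{lemma}\label{lem:double}
There is an event $\mathcal G$ of probability at least $1-n^{-10}$ on which, for all $k<r$, all $s$, and each of the norms above,
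\[
\theta^{-k/2}W_k(s)\le e^{2s/n}\Bigl(\|\mathbf 1\|_*+C\sqrt r\sum_{s'\le s}\sqrt{L(s')}\,\max_{i<k}\theta^{-i/2}M_i(s')\Bigr).
\]
For $k=0$ the sum is omitted.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Assume $\mathcal G$, and put $m_k=3^{-k/2}M_k$. Use the norm $\|\cdot\|_{(s)}$. For $1\le k<r$, Lemma \ref{lem:off} and \eqref{eq:top} give $M_k(s)\le e\sqrt{2r}\,W_k(s)$. Hence
\[
m_k(s)\le C\sqrt r\,(sn)^{1/4}+Cr\sum_{s'\le s}\sqrt{L(s')}\,\max_{i<k}m_i(s'),\qquad m_0(s)\le(sn)^{1/4}.
\]
Since $L\ge4r$, halving $s$ multiplies $L(s)^{k/2}$ by at most $2^{1/8}$. Therefore $\sum_{s'\le s}L(s')^{k/2}s'^{1/4}\le CL(s)^{k/2}s^{1/4}$. Induction on $k$ gives
\begin{equation}\label{eq:M}
M_k(s)\le(Cr)^kL(s)^{k/2}(sn)^{1/4}\qquad(0\le k<r).
\end{equation}
Take $n\le s<2n$, so that $L(s)\le5r$. By \eqref{eq:grad}, every unit vector satisfies
\[
|A(x,\ldots,x)|\le\sqrt{(r-1)!}\,M_{r-1}(s)\le(C_1r)^{2r}\sqrt n .\qedhere
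\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:double}]
We start with a moment inequality. Let $Y_j=\sum_Jw_{J,j}\prod_{i\in J}\sigma_{ij}$, where the $\sigma_{ij}$ are independent uniform signs and the vectors $w_J$ are fixed. Then
\begin{equation}\label{eq:hyper}
\Ex\|Y\|_*^2\le\sum_J\theta^{|J|}\|w_J\|_*^2 .
\end{equation}
For the Euclidean norm this is Parseval's identity. The $(2,4)$-hypercontractive inequality \cite[Chapter 9]{OD} states that $\Ex Y_j^4\le(\sum_J3^{|J|}w_{J,j}^2)^2$. With Minkowski's inequality it gives $\Ex\|Y\|_4^2\le\sum_J3^{|J|}\|w_J\|_4^2$. Splitting each $w_J$ optimally then proves \eqref{eq:hyper} for $\|\cdot\|_{(t)}$.

Put $V_k(s)=\max_{i\le k}\theta^{-i/2}W_i(s)$. For $s=1/2$ only $S=\emptyset$ is allowed, so $V_k(1/2)=\|\mathbf 1\|_*$. Fix $k\ge1$, a set $S$ with $|S|\le s$, and a point $x$ of the set $\mathcal N$ given by Lemma \ref{lem:net} with $\eta=s/(nr)$. Let $S_0\subseteq S$ index the $\lfloor s/2\rfloor$ largest coordinates of $x$ in absolute value, or all of $S$ if there are fewer. Write $B=S\setminus S_0$, $a=x|_{S_0}$ and $y=x|_B$. Then $\|y\|_\infty^2\le2/s$.

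Condition on all edges except those between $B$ and $[n]\setminus S$. For $j\notin S$, \eqref{eq:split} gives
\[
Z_k(x)_j=\sum_{J\subseteq B,\ |J|\le k}\sqrt{(k)_{|J|}}\;\chi(J)\,y^J\,Z_{k-|J|}(a\circ E^J)_j\prod_{i\in J}E_{ij}.
\]
Only the last product is still random. Each $a\circ E^J$ is supported in $S_0$ and has length $\|a\|$. Also $m!\sum_{|J|=m}(y^J)^2\le\|y\|^{2m}$. So \eqref{eq:hyper} bounds the conditional mean of $\|Z_k(x)|_{[n]\setminus S}\|_*^2$ by
\[
\sum_{m=0}^k\binom km\theta^m\|y\|^{2m}\|a\|^{2(k-m)}W_{k-m}(s/2)^2\le\theta^kV_k(s/2)^2 .
\]
By \eqref{eq:grad}, the gradient of $Z_k(x)_j$ in the signs $(E_{ij})_{i\in B}$ has length
\[
\sqrt k\,\|y\circ Z_{k-1}(x\circ E_j)\|\le\sqrt{2k/s}\,\max_{\|x'\|\le1,\ \Supp x'\subseteq S}\|Z_{k-1}(x')|_S\| .
\]
The maximum depends only on the edges inside $S$, and it is at most $M_{k-1}(s)$.

There are at most $e^{CsL(s)}$ pairs $(S,x)$, and $sL(s)\ge\log(2n)$. We may therefore apply Lemma \ref{lem:conc} with failure probability $e^{-C'sL(s)}$, for a large constant $C'$, and take a union bound over $S$, $x$, $s$, $k$ and the norms. Since $(1+\eta)^k\le e^{s/n}$, with probability at least $1-n^{-10}$ we always have
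\[
W_k(s)\le e^{s/n}\bigl(\theta^{k/2}V_k(s/2)+C\sqrt{rL(s)}\,M_{k-1}(s)\bigr).
\]
Together with $W_0(s)\le\|\mathbf 1\|_*$, this gives
\[
V_k(s)\le e^{s/n}\Bigl(V_k(s/2)+C\sqrt{rL(s)}\,\max_{i<k}\theta^{-i/2}M_i(s)\Bigr).
\]
Iterating in $s$ proves the lemma.
\end{proof}

The main term $\|\mathbf 1\|_*$ has coefficient tending to one as $s/n\to0$. This gives precise information about sparse vectors.

\begin{corollary}\label{cor:sparse}
For every $r$ and $\eta>0$ there are $\eps_0,\Lambda_0>0$ such that the following holds on $\mathcal G$ for large $n$. If $|S|\le\eps_0n$, $\Supp a\subseteq S$, $\|a\|\le1$ and $k<r$, then
\[
|h_r(a)|\le\eta\sqrt n,\qquad \sum_{j\notin S}Z_k(a)_j^2\le(1+\eta)\|a\|^{2k}n,\qquad \sum_{j\notin S}\bigl(|Z_k(a)_j|-\Lambda_0\bigr)_+^2\le\eta^2n .
\]
\end{corollary}
\begin{proof}
Take $\eps_0n\le s<2\eps_0n$. By \eqref{eq:M}, both $M_k(s)$ and the sum in Lemma \ref{lem:double} are at most $C_r\eps_0^{1/5}\sqrt n$. For small $\eps_0$, the first bound now follows from \eqref{eq:grad}, and the second from Lemma \ref{lem:double} for the Euclidean norm. The same lemma for $\|\cdot\|_{(s)}$ gives $Z_k(a)|_{[n]\setminus S}=z'+z''$ with $\|z''\|\le C_r\eps_0^{1/5}\sqrt n$ and $\|z'\|_4^2\le C_r\eps_0^{-1/10}\sqrt n$. The square root of the third sum is at most $\|z''\|+\|z'\|_4^2/\Lambda_0$. Choose $\eps_0$ small and then $\Lambda_0$ large.
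\end{proof}

\section{The limit of the norm}\label{sec:limit}

In this section $r\ge3$ is fixed. For real coefficients $c=(c_J)_{1\le|J|\le r}$, define
\[
X_c(y)=\sum_Jc_J\chi(J)y^J,\qquad \Gamma_c(y)=\sum_jc_{\{j\}}y_j+\sum_{|J|\ge2}c_Jg_Jy^J,
\]
where the $g_J$ are independent standard Gaussians. The \emph{line sums of order $m$} of $c$ are the numbers $\sum_{j\notin J}c_{J\cup\{j\}}^2$ with $|J|=m-1$. For $K\ge1$ and $0<\eta<1$, let
\[
\Y=\Y(K,\eta)=\bigl\{y\in(\eta/\sqrt n)\Z^n:\ \|y\|\le1,\ \|y\|_\infty\le K/\sqrt n\bigr\}.
\]
Note that $\log|\Y|=O(n)$. We need three lemmas, which are proved after the theorem.

\begin{lemma}\label{lem:flat}
Suppose that $c$ is supported on sets of size $m$ and has line sums at most $v^2n$. With probability at least $1-n^me^{-n}$, we have $\|\nabla X_c(y)\|\le C_mv\sqrt n$ for all $y$ with $\|y\|_\infty\le n^{-1/2}$.
\end{lemma}

\begin{lemma}\label{lem:replace}
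Fix $K,\Lambda,\eta$. There is $\kappa>0$ such that for large $n$, all $c$ with $|c_J|\le\Lambda$, and all nonempty $\Y'\subseteq\Y$,
\[
\Pr\Bigl[\,\bigl|\max_{\Y'}X_c-\Ex\max_{\Y'}\Gamma_c\bigr|>\eta\sqrt n\,\Bigr]\le e^{-\kappa n}.
\]
\end{lemma}

\begin{lemma}\label{lem:gauss}
Fix $K,\Lambda,\eta$. Let $q\in[0,1]$. Suppose that $|c_J|\le\Lambda$ and that, for each $m$, the line sums of order $m$ are at most $(r)_mq^{r-m}n$. Then, uniformly in $q$ and $c$,
\[
\Ex\max\bigl\{\Gamma_c(y):\ y\in\Y,\ \|y\|^2\le1-q\bigr\}\le(\lambda_r+o(1))\sqrt n .
\]
\end{lemma}

We also use two known results.
\begin{enumerate}
\item[(F1)] If two Gaussian vectors in $\R^N$ have equal means, and their covariances differ entrywise by at most $\eps$, then their expected maxima differ by at most $2\sqrt{\eps\log N}$ \cite{Ch}.
\item[(F2)] Let $\Gamma(y)=\sum g_{i_1\ldots i_r}y_{i_1}\cdots y_{i_r}$, with independent standard Gaussian coefficients. Then $n^{-1/2}\,\Ex\max_{\|y\|=1}\Gamma(y)\to\lambda_r$ \cite[Proposition 3]{CS}; see also \cite{ABC}. The limit is given there as $(r+z)/\sqrt{r(1+z)}$, where $z>0$ is the unique solution of $1/r=(1+z)z^{-2}\log(1+z)-1/z$. This is the stationarity equation for the minimum defining $\lambda_r$, and the two values agree.
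\end{enumerate}

\subsection{Proof of Theorem \ref{thm:limit}}

Fix $0<\eta<1$. By \eqref{eq:grad}, it suffices to show that, with the stated probability, $\max|h_r|\le(\lambda_r+C_r\eta)\sqrt n$ and $\max h_r\ge(\lambda_r-C_r\eta)\sqrt n$ on the unit sphere.

\begin{claim}\label{clm:ay}
For every $K\ge1$ there is $\eps(K)>0$ such that the following holds on $\mathcal G$, outside an event of probability $e^{-\Omega(n)}$. Let $a\in(\eta/\sqrt n)\Z^n$ and $y\in\Y(K,\eta)$ have disjoint supports, with $\|a+y\|\le1$ and $|\Supp a|\le\eps(K)n$. Then $|h_r(a+y)|\le(\lambda_r+C_r\eta)\sqrt n$.
\end{claim}
\begin{proof}
Let $\eps_0,\Lambda_0$ be given by Corollary \ref{cor:sparse} with $\eta K^{-r}$ in place of $\eta$, and put $\Lambda=\sqrt{r!}\,\Lambda_0$. Fix $a$ with support $S$ of size at most $\eps_0n$, and let $q=\|a\|^2$. Condition on the edges that meet $S$. By \eqref{eq:split}, $h_r(a+y)=h_r(a)+X_c(y)$, where
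\[
c_J=\sqrt{(r)_{|J|}}\;h_{r-|J|}(a\circ E^J)\quad\text{if }J\cap S=\emptyset,
\]
and $c_J=0$ otherwise. The coefficients are now fixed, and $X_c$ involves only edges that are still random.

Write $c=c'+c''$, where $c'$ is $c$ clipped to $[-\Lambda,\Lambda]$. If $|J|=m-1$, $j\notin J$, and $J\cup\{j\}$ avoids $S$, then
\[
c_{J\cup\{j\}}=\sqrt{(r)_m}\;Z_{r-m}(a\circ E^J)_j .
\]
Apply Corollary \ref{cor:sparse} to $a$ and to the vectors $a\circ E^J$. On $\mathcal G$ we obtain three properties:
\begin{enumerate}
\item[(i)] $|h_r(a)|\le\eta\sqrt n$;
\item[(ii)] the line sums of $c'$ of order $m$ are at most $(1+\eta)(r)_mq^{r-m}n$;
\item[(iii)] the line sums of $c''$ are at most $r!\,\eta^2K^{-2r}n$.
\end{enumerate}
These properties depend only on the edges we conditioned on. Suppose they hold. Lemma \ref{lem:flat} and Euler's identity, applied to each homogeneous part, give $|X_{c''}|\le C_r\eta\sqrt n$ on $\Y$. Lemma \ref{lem:replace} for $\pm c'$ and Lemma \ref{lem:gauss} for $\pm c'/\sqrt{1+\eta}$ give $|X_{c'}(y)|\le(\lambda_r+C_r\eta)\sqrt n$ for all $y\in\Y$ with $\|y\|^2\le1-q$.

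The conditional failure probability is at most $e^{-\kappa'n}$, where $\kappa'>0$ depends only on $r,K,\eta$. The number of vectors $a$ with support of size at most $\eps n$ is at most $(C/(\eta\eps))^{C\eps n}$. For a small enough $\eps=\eps(K)\le\eps_0$ this is below $e^{\kappa'n/2}$, and a union bound finishes the proof.
\end{proof}

\emph{Upper bound.} Put $K_1=1$ and $K_{i+1}=K_i+\eps(K_i)^{-1/2}$. Apply the claim to each $K_i$ with $i\le\lceil\eta^{-2}\rceil$. Given a unit vector $x$, there is such an $i$ for which the coordinates with $K_i<\sqrt n\,|x_j|\le K_{i+1}$ have total squared length at most $\eta^2$. Set these coordinates to zero, and round the others toward zero to multiples of $\eta/\sqrt n$. At most $\eps(K_i)n$ coordinates exceed $K_{i+1}/\sqrt n$ in absolute value, so the new vector has the form $a+y$ in the claim. It is within $2\eta$ of $x$. By \eqref{eq:grad} and \eqref{eq:M}, $h_r$ is $C_r\sqrt n$-Lipschitz on the unit ball. Hence $|h_r(x)|\le(\lambda_r+C_r\eta)\sqrt n$.

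\emph{Lower bound.} Take $K=1/\eta$. By rotational invariance, we may choose a maximizer $y^*$ of the polynomial $\Gamma$ in (F2) that is uniformly distributed on the sphere. Delete its coordinates larger than $K/\sqrt n$ in absolute value, and round the others toward zero. This gives $y\in\Y$ with $\Ex\|y-y^*\|^2\le\eta^2+3/K^2=4\eta^2$. A standard net bound shows that the Lipschitz constant of $\Gamma$ on the unit ball has second moment at most $C_rn$. Thus $\Ex\max_\Y\Gamma\ge(\lambda_r-C_r\eta)\sqrt n$ for large $n$.

Now let $c_J=\sqrt{r!}$ for $|J|=r$ and $c_J=0$ otherwise, so that $X_c=h_r$. On $\Y$, the covariances of $\Gamma_c$ and $\Gamma$ differ only through terms with a repeated index, which contribute $O(1/n)$. By (F1) and Lemma \ref{lem:replace}, $\max_\Y h_r\ge(\lambda_r-C_r\eta)\sqrt n$ with probability $1-e^{-\Omega(n)}$. For small $\eta$ this value is positive, and rescaling to the unit sphere only increases it. \qed

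\subsection{Replacing parities by Gaussians}

Lemma \ref{lem:flat} follows from the inductive method of \cite{BV}, which loses no logarithm when all coordinates have the same scale.

\begin{proof}[Proof of Lemma \ref{lem:flat}]
The case $m=1$ is immediate. For $m\ge2$ we have $\partial_jX_c(y)=X^{(j)}(y\circ E_j)$, where $X^{(j)}$ has degree $m-1$ and coefficients $c_{J\cup\{j\}}$ for $j\notin J$. Its line sums are also at most $v^2n$.

Fix $R\subseteq[n]$ and $y\in\{\pm n^{-1/2}\}^n$, and condition on the edges inside $R$. Suppose that the restrictions of all the $X^{(j)}$ to $\R^R$ satisfy the conclusion for $m-1$. This event depends only on the edges inside $R$, and it is implied by the conclusion for the $X^{(j)}$ themselves. The variables $X^{(j)}(y|_R\circ E_j)$, $j\notin R$, are then independent and centered, with gradients of length at most $C_{m-1}v$ in the signs. By Lemma \ref{lem:conc}, the vector they form has length at most $5C_{m-1}v\sqrt n$, except with probability $e^{-3n}$.

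Take a union bound over the $4^n$ pairs $(R,y)$, apply Lemma \ref{lem:off}, and extend from the corners to the whole cube. The failure probabilities satisfy $\delta_1=0$ and $\delta_m\le n\delta_{m-1}+e^{-n}$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:replace}]
Choose a constant $\beta$ with $\log|\Y|\le\beta\eta n/4$. In this proof, implicit constants may depend on $r,K,\Lambda,\beta$. Group the terms of degree at least two by their largest vertex:
\[
U_j(y)=\beta\sqrt n\,y_j\sum_{\emptyset\ne J\subseteq[j-1]}c_{J\cup\{j\}}\chi(J)(y\circ E_j)^J,\qquad
U_j'(y)=\beta\sqrt n\,y_j\sum_{\emptyset\ne J\subseteq[j-1]}c_{J\cup\{j\}}g_{J\cup\{j\}}y^J .
\]
Define
\[
\Phi_j=\Ex_g\log\sum_{y\in\Y'}\exp\Bigl(\beta\sqrt n\sum_ic_{\{i\}}y_i+\sum_{i\le j}U_i(y)+\sum_{i>j}U_i'(y)\Bigr).
\]
The quantities $\Phi_n/(\beta\sqrt n)$ and $\Phi_0/(\beta\sqrt n)$ are within $\eta\sqrt n/4$ of $\max X_c$ and $\Ex\max\Gamma_c$, respectively. So it suffices to prove that $|\Phi_n-\Phi_0|\le\beta\eta n/2$ with probability $1-e^{-\Omega(n)}$.

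Let $\mathcal F_j$ be generated by the edges inside $[j]$. Then $\Phi_j$ is $\mathcal F_j$-measurable, and
\begin{equation}\label{eq:step}
\Phi_j-\Phi_{j-1}=\Ex_g\bigl[\log\langle e^{U_j}\rangle-\log\langle e^{U_j'}\rangle\bigr].
\end{equation}
Here $\langle\cdot\rangle$ is the Gibbs average on $\Y'$ with the $j$th term left out of the exponent. It is independent of the signs $(E_{ij})_{i<j}$ and of the Gaussians in $U_j'$. Write $\Ex'$ for expectation over these two families.

\emph{A good event.} Let $\eps>0$ be a small constant. Let $\mathcal A_j\in\mathcal F_{j-1}$ be the event that the following two conditions hold.
\begin{enumerate}
\item[(a)] Every homogeneous part of $\sum_{\emptyset\ne J\subseteq[j-1]}c_{J\cup\{j\}}\chi(J)y^J$ satisfies the conclusion of Lemma \ref{lem:flat} with $v=\Lambda$.
\item[(b)] Let $m',m''\ge1$ and $m=m'+m''<r$. Let $T$ be the matrix with rows indexed by $[j-1]^{m'}$ and columns by $[j-1]^{m''}$, whose entry is $c_{J\cup\{j\}}\chi(J)$ if the two tuples together list an $m$-element set $J$, and zero otherwise. Then $n^{-2m}\Tr(TT^\top)^2\le\eps^4$.
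\end{enumerate}
In the expansion of the trace, a term with $2m$ distinct vertices has mean zero, because an edge between a row tuple and a column tuple occurs exactly once. Thus the normalized trace has mean $O(1/n)$. Changing the edges at one vertex changes it by $O(1/n)$. By Azuma's inequality and Lemma \ref{lem:flat}, all the $\mathcal A_j$ hold with probability $1-e^{-\Omega(n)}$.

Assume $\mathcal A_j$. Condition (a) and Lemma \ref{lem:conc} give
\begin{equation}\label{eq:subg}
\Ex'e^{uU_j(y)}\le e^{O(u^2)},\qquad \Ex'e^{uU_j'(y)}\le e^{O(u^2)}\qquad(y\in\Y,\ u\in\R),
\end{equation}
the second bound being immediate. Condition (b) gives
\begin{equation}\label{eq:cut}
|f^\top Tf'|\le\eps n^m\qquad\text{whenever }\|f\|_\infty,\|f'\|_\infty\le1 .
\end{equation}

\emph{Moments.} We claim that for fixed $\ell$, uniformly in $y^1,\ldots,y^\ell\in\Y$,
\begin{equation}\label{eq:mom}
\Ex'\prod_{i\le\ell}U_j(y^i)=\Ex'\prod_{i\le\ell}U_j'(y^i)+O_\ell(\eps+n^{-1/2}).
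\end{equation}
Expand both sides over sets $J_1,\ldots,J_\ell$ of given sizes, with total size $N$. Each term is $O_\ell(n^{-N/2})$, and it vanishes unless every vertex that occurs lies in at least two of the sets. Terms in which some vertex lies in three or more sets contribute $O_\ell(n^{-1/2})$ in all. Group the remaining terms by the sizes of the intersections $J_i\cap J_{i'}$.

If the sets coincide in pairs, then the parities cancel and the terms on the two sides agree. Otherwise the Gaussian term is zero, and some $J_i$ meets at least two other sets. Let $J'$ be one of these intersections and let $J''=J_i\setminus J'$. Every other set meets $J_i$ either only within $J'$ or only within $J''$. So once the vertices outside $J_i$ are fixed, the sum over the vertices of $J_i$ is $O_\ell(n^{-N/2})$ times a form as in \eqref{eq:cut}. Summing over the other $N/2-|J_i|$ vertices gives $O_\ell(\eps)$. This proves \eqref{eq:mom}.

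\emph{The increments.} Centered Gaussian laws on $\R^\ell$ with bounded covariance form a compact family, and each is determined by its moments. So \eqref{eq:mom} implies that any fixed bounded continuous function of $(U_j(y^i))_{i\le\ell}$ has nearly the same expectation as it has for $(U_j'(y^i))_{i\le\ell}$. The error tends to zero with $\eps$ and $1/n$, uniformly in $c$, $j$ and the $y^i$.

Let $\tilde U$ be $U_j$ clipped to $[-D,D]$, and put $Q=\langle e^{U_j}\rangle$ and $\tilde Q=\langle e^{\tilde U}\rangle$. We have $|\log Q-\log\tilde Q|\le|Q-\tilde Q|(Q^{-1}+\tilde Q^{-1})$. By Cauchy--Schwarz, Jensen's inequality and \eqref{eq:subg}, the expectation of this tends to zero uniformly as $D\to\infty$. The same holds for $U_j'$. On $[e^{-D},e^D]$ we may approximate the logarithm by a polynomial, and $\tilde Q^\ell$ is an average of the bounded continuous functions $\prod_{i\le\ell}e^{\tilde U(y^i)}$.

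Put $D_j=(\Phi_j-\Phi_{j-1})1_{\mathcal A_j}$. For small $\eps$ and large $n$, we conclude that
\[
|\Ex[D_j\mid\mathcal F_{j-1}]|\le\beta\eta/4,\qquad \Ex[e^{|D_j|}\mid\mathcal F_{j-1}]=O(1).
\]
The second bound follows from \eqref{eq:step}, \eqref{eq:subg} and Jensen's inequality. Hence $\Ex[e^{\pm uD_j}\mid\mathcal F_{j-1}]\le e^{u\beta\eta/4+O(u^2)}$ for $0\le u\le1/2$. Multiplying these bounds for a small fixed $u$ shows that $|\sum_jD_j|\le\beta\eta n/2$ with probability $1-e^{-\Omega(n)}$.
\end{proof}

\subsection{The Gaussian model}

Split $[n]$ into $b$ blocks $I_1,\ldots,I_b$ of equal size, and define the overlaps $R_\tau(y,y')=b\sum_{j\in I_\tau}y_jy_j'$. For $p\in\R^b$, let $\bar p$ be the average of its coordinates. The following lemma is proved in the appendix. Its bound depends on the block lengths $\phi$ only through their average.

\begin{lemma}\label{lem:species}
Fix $r$, $b$ and $\Lambda,\gamma,z>0$. Let $\xi$ and $\xi_1$ be polynomials in $b$ variables and in one variable, respectively, of degree at most $r$, with coefficients in $[0,\Lambda]$ and no constant term. Assume that
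\begin{equation}\label{eq:line}
\sum_\tau\partial_\tau\xi(p)\le\xi_1'(\bar p)\qquad\text{for all }p\in[0,\infty)^b .
\end{equation}
Let $H$ be a centered Gaussian process with covariance $\xi(R(y,y'))$. Let $f\in\R^n$ satisfy $\|f\|^2\le\pi_1n$, where $\pi_1\le\Lambda$. Let $\Y'$ consist of at most $e^{\Lambda n}$ vectors in the unit ball, all with the same self-overlap $R(y,y)=\phi$. Put $\rho=\bar\phi$ and $\xi_0(u)=\xi_1(u)+\pi_1u$. Then, uniformly in these data,
\[
\frac1{\sqrt n}\,\Ex\max_{y\in\Y'}\bigl(H(y)+f\cdot y\bigr)\le\frac\gamma2\Bigl(\xi_0(\rho)+\frac{\xi_0'(\rho)}z\Bigr)+\frac{\log(1+z\rho)}{2\gamma}+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
For $2\le m\le r$, let $w_m(j_1,\ldots,j_m)=c_{\{j_1,\ldots,j_m\}}^2/m!$ if the indices are distinct, and zero otherwise. The covariance of $\Gamma_c$ is
\[
\sum_{m=2}^r\ \sum_{j_1,\ldots,j_m}w_m(j_1,\ldots,j_m)\prod_{i\le m}y_{j_i}y'_{j_i}.
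\]
The sum of $w_m$ over any one index is at most $\pi_mn$, where $\pi_m=\binom rmq^{r-m}$.

We use the weak regularity lemma of Frieze and Kannan \cite{FK99}, in its form for bounded arrays and equal parts. Given $\eps>0$, there is $b=b(r,\Lambda,\eps)$ such that, when $b$ divides $n$, some partition into $b$ equal blocks has the following property. The block averages $\hat w_m$ satisfy
\[
\Bigl|\sum_{j_1,\ldots,j_m}(w_m-\hat w_m)(j_1,\ldots,j_m)\,u_{j_1}\cdots u_{j_m}\Bigr|\le\eps n^m\qquad(2\le m\le r,\ \|u\|_\infty\le1).
\]
We may assume that $b$ divides $n$ by adding coordinates on which $c$ and $y$ vanish. On $\Y$ we have $|y_jy_j'|\le K^2/n$. So by (F1), replacing $w_m$ with $\hat w_m$ changes the expected maximum by $O(\sqrt{\eps n})$, with a constant that does not depend on $b$.

The new covariance has the form $\xi(R)$. Averaging preserves symmetry and the bounds on sums over one index. Hence \eqref{eq:line} holds with $\xi_1(u)=\sum_{m\ge2}\pi_mu^m$. The linear term $f=(c_{\{j\}})_j$ satisfies $\|f\|^2\le\pi_1n$, with $\pi_1=rq^{r-1}$. Therefore $\xi_0(u)=(q+u)^r-q^r$. For $\rho\le1-q$ we have $\xi_0(\rho)\le1$ and $\xi_0'(\rho)\le r$, so the bound in Lemma \ref{lem:species} is at most
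\[
\frac\gamma2\Bigl(1+\frac rz\Bigr)+\frac{\log(1+z)}{2\gamma}+o(1).
\]
For the best $\gamma$ and $z$ this is $\lambda_r+o(1)$.

Finally, $R(y,y)$ takes only polynomially many values on $\Y$. By Gaussian concentration, the expected maximum over all these classes exceeds the largest expected maximum over a single class by $O(\sqrt{\log n})$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Finding planted cliques}\label{sec:clique}

We pass from detection to recovery by deleting neighborhoods, as in Alon et al.\ \cite{AAK}.

\begin{proof}[Proof of Theorem \ref{thm:clique}]
Let $P$ be the planted clique. For each vertex $v$, delete $v$ and its neighbors, and approximate the norm of the parity tensor $A_v$ of the remaining graph. Output the vertices for which the answer is at most $(C_1r)^{2r}\sqrt n$.

If $v\in P$, the remaining graph avoids $P$. It is thus an induced subgraph of the random graph before planting. On the event of Theorem \ref{thm:uniform}, all such $v$ are output.

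If $v\notin P$, then at least $p/4$ vertices of $P$ remain, except with probability $e^{-p/8}$. Since $rn^{1/r}\ge\log n$, for large $C_0$ this holds for all $v\notin P$ with high probability. A clique of size $p'\ge p/4\ge2r$ gives
\[
\|A_v\|_2\ge(p')_r\,(p')^{-r/2}\ge(p/16)^{r/2}.
\]
The answer is then at least $(\alpha^2p/16)^{r/2}$. This exceeds $(C_1r)^{2r}\sqrt n$ when $C_0>16C_1^4$, so $v$ is not output.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAK} N. Alon, A. Andoni, T. Kaufman, K. Matulef, R. Rubinfeld and N. Xie. Testing $k$-wise and almost $k$-wise independence. STOC 2007.
\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov. Finding a large hidden clique in a random graph. \emph{Random Structures Algorithms} 13, 1998.
\bibitem{ABC} A. Auffinger, G. Ben Arous and J. \v{C}ern\'y. Random matrices and complexity of spin glasses. \emph{Comm. Pure Appl. Math.} 66, 2013.
\bibitem{BS} E. Bates and Y. Sohn. Balanced multi-species spin glasses. arXiv:2507.06522.
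\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford, 2013.
\bibitem{BV} S. C. Brubaker and S. S. Vempala. Random tensors and planted cliques. APPROX-RANDOM 2009. arXiv:0905.2381.
\bibitem{Ch} S. Chatterjee. An error bound in the Sudakov--Fernique inequality. arXiv:math/0510424.
\bibitem{CM} H.-B. Chen and J.-C. Mourrat. Free energy of non-convex multi-species spherical spin glasses. arXiv:2609.32710.
\bibitem{CS} W.-K. Chen and A. Sen. Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models. \emph{Comm. Math. Phys.} 350, 2017.
\bibitem{DW} G. Dai and K. Wang. Sharp injective norm bounds for inhomogeneous Gaussian tensors and sparse extensions. arXiv:2611.02813.
\bibitem{FK99} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.
\bibitem{FK08} A. Frieze and R. Kannan. A new approach to the planted clique problem. FSTTCS 2008.
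\bibitem{FuK} Z. F\"uredi and J. Koml\'os. The eigenvalues of random symmetric matrices. \emph{Combinatorica} 1, 1981.
\bibitem{Je} M. Jerrum. Large cliques elude the Metropolis process. \emph{Random Structures Algorithms} 3, 1992.
\bibitem{Ku} L. Ku\v{c}era. Expected complexity of graph partitioning problems. \emph{Discrete Appl. Math.} 57, 1995.
\bibitem{Mo} J.-C. Mourrat. Free energy upper bound for mean-field vector spin glasses. arXiv:2010.09114.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge, 2014.
\bibitem{Pa13} D. Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, 2013.
\bibitem{Pa15} D. Panchenko. The free energy in a multi-species Sherrington--Kirkpatrick model. \emph{Ann. Probab.} 43, 2015.
\bibitem{SS} M. Sawhney and M. Sellke. Free energy universality of spherical spin glasses. arXiv:2408.13701.
\bibitem{XFQT} H. Xu, S. Fu, Y. Qiao and D. Tao. Sharp norms from finite structure: graph matrices and structured chaoses. arXiv:2609.14266.
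\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:species}}

We prove a bound of Crisanti--Sommers type for one explicit path of overlaps. Following Mourrat \cite{Mo}, we compare an enriched free energy with an affine function at a point where their difference is largest. Two known results are used.

\emph{Cascades} \cite[Chapters 2--4]{Pa13}. Let $(v_\alpha)_{\alpha\in\mathbb N^b}$ be the weights of a Ruelle probability cascade with parameters $0<\zeta_1<\cdots<\zeta_b<1$. Attach i.i.d.\ variables to the non-root nodes $\alpha|\ell=(\alpha_1,\ldots,\alpha_\ell)$. Let $X_\alpha$ be a fixed function $X_b$ of the variables on the path to $\alpha$. Define $X_{\ell-1}=\zeta_\ell^{-1}\log\Ex_\ell e^{\zeta_\ell X_\ell}$, where $\Ex_\ell$ integrates the variable at depth $\ell$, and assume that $X_0$ is finite. Then $\log\sum_\alpha v_\alpha e^{X_\alpha}-X_0$ is the difference of two variables, each distributed as the logarithm of the total mass of the unnormalized cascade. In particular, it has mean zero and variance bounded in terms of $\zeta$ alone. Moreover, two independent samples from the weights proportional to $v_\alpha e^{X_\alpha}$ satisfy $\alpha|\ell=\alpha'|\ell$ with overall probability $1-\zeta_\ell$.

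\emph{Synchronization} \cite[Theorems 3 and 4]{Pa15}. Let $(\hat R^\tau_{l,l'})_{l,l'\ge1}$, $\tau\le b$, be positive semidefinite random arrays with unit diagonal, jointly exchangeable in the replica indices $l,l'$. Suppose that, for all rational $w\in[0,1]^b$ and all $m\ge1$, the array $Q=(b^{-1}\sum_\tau w_\tau\hat R^\tau)^m$ satisfies the Ghirlanda--Guerra identities
\begin{equation}\label{eq:GG}
\Ex\,\psi Q_{1,N+1}=\frac1N\,\Ex\psi\;\Ex Q_{1,2}+\frac1N\sum_{l=2}^N\Ex\,\psi Q_{1,l}
\end{equation}
for every $N\ge2$ and every bounded function $\psi$ of the overlaps of the first $N$ replicas. Then each $\hat R^\tau_{1,2}$ is almost surely a nonnegative, nondecreasing function of $\sum_\tau\hat R^\tau_{1,2}$. The result is stated in \cite{Pa15} for limits of Ising overlaps, but its proof uses only the properties listed here.

\subsection*{The path}

Fix $\beta>\gamma$, and order the blocks so that $\phi_1\ge\cdots\ge\phi_b\ge\phi_{b+1}:=0$. For $0\le\ell\le b$, put
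\[
\delta=\frac\gamma{z\beta},\qquad \zeta_\ell=\frac{\gamma\ell}{\beta b},\qquad p^\ell_\tau=(\phi_\tau-\phi_{\ell+1})_+,\qquad \rho_\ell=\bar p^{\,\ell}.
\]
Thus $p^0=0$ and $p^b=\phi$. Let $p(u)=p^\ell$ on $[\zeta_\ell,\zeta_{\ell+1})$ for $\ell<b$, and $p(u)=\phi$ on $[\zeta_b,1]$.

The vector $p^\ell-p^{\ell-1}$ equals $\phi_\ell-\phi_{\ell+1}=(b/\ell)(\rho_\ell-\rho_{\ell-1})$ in its first $\ell$ coordinates, and zero in the others. Integrating \eqref{eq:line} along this segment gives
\[
\xi(p^\ell)-\xi(p^{\ell-1})\le(b/\ell)\bigl(\xi_1(\rho_\ell)-\xi_1(\rho_{\ell-1})\bigr).
\]
Multiply by $\zeta_\ell$ and sum over $\ell$. Using \eqref{eq:line} once more, we obtain
\begin{equation}\label{eq:energy}
\mathcal E:=\int_0^1\bigl(\xi(\phi)-\xi(p(u))\bigr)\,du+\delta\sum_\tau\partial_\tau\xi(\phi)\le\frac\gamma\beta\Bigl(\xi_1(\rho)+\frac{\xi_1'(\rho)}z\Bigr).
\end{equation}

Define $d_{b,\tau}=\delta$ and $d_{\ell-1,\tau}=d_{\ell,\tau}+\zeta_\ell(p^\ell_\tau-p^{\ell-1}_\tau)$. Downward induction on $\ell$ shows that
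\begin{equation}\label{eq:Delta}
\Delta_{\ell,\tau}:=\delta+\phi_\tau-\int_{\zeta_\ell}^1p_\tau(u)\,du=d_{\ell,\tau}+\zeta_\ell p^\ell_\tau=d_{\ell-1,\tau}+\zeta_\ell p^{\ell-1}_\tau\qquad(1\le\ell\le b).
\end{equation}
For $\ell\ge\tau-1$ we have $d_{\ell,\tau}=\delta+(\gamma/\beta)(\rho-\rho_\ell)$, while $d_{\ell-1,\tau}=d_{\ell,\tau}$ for $\ell<\tau$. Consequently
\begin{equation}\label{eq:entropy}
\frac1b\sum_{\tau,\ell=1}^b\frac1{\zeta_\ell}\log\frac{d_{\ell-1,\tau}}{d_{\ell,\tau}}=\frac\beta\gamma\log(1+z\rho),\qquad d_{0,\tau}\le\frac\gamma\beta\Bigl(\rho+\frac1z\Bigr).
\end{equation}

\subsection*{The enriched free energy}

Put $\hat R^\tau=R_\tau/\phi_\tau$, or $\hat R^\tau=1$ if $\phi_\tau=0$. Enumerate the kernels $Q$ in \eqref{eq:GG} as $Q_1,Q_2,\ldots$, and let $Y_k$ be independent centered Gaussian processes on $\Y'$ with covariances $Q_k$. Let $g_{\alpha|\ell,j}$ be independent standard Gaussians. For $s\in[0,1]$, $t\in[0,\infty)^{b\times b}$ and $x\in[1,3]^{\mathbb N}$, define
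\[
\mathcal H(y,\alpha)=\beta\sqrt n\bigl(\sqrt s\,H(y)+f\cdot y\bigr)+\sqrt n\sum_{\ell,\tau}\sqrt{t_{\ell,\tau}}\sum_{j\in I_\tau}g_{\alpha|\ell,j}\,y_j+n^{1/3}\sum_k2^{-k}x_kY_k(y),
\]
\[
\varphi=\log\Bigl(\frac1{|\Y'|}\sum_{y,\alpha}v_\alpha e^{\mathcal H(y,\alpha)}\Bigr),\qquad F(s,t,x)=\frac1n\,\Ex\varphi .
\]
Write $\langle\cdot\rangle$ for the Gibbs average, and $R$ for the overlap of two independent samples $(y,\alpha)$ and $(y',\alpha')$. Gaussian integration by parts gives the following, with one-sided derivatives on the boundary:
\begin{equation}\label{eq:derivs}
\partial_sF=\frac{\beta^2}2\Ex\langle\xi(\phi)-\xi(R)\rangle,\qquad
\partial_{t_{\ell,\tau}}F=\frac{\phi_\tau-\Ex\langle R_\tau1_{\alpha|\ell=\alpha'|\ell}\rangle}{2b},\qquad
0\le\partial_{x_k}F\le6n^{-1/3}4^{-k}.
\end{equation}
The cascade variance bound, together with Gaussian concentration in $H$ and the $Y_k$, gives $\mathrm{Var}\,\varphi=O(n)$ uniformly in $(s,t,x)$. We will maximize
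\[
\Theta(s,t,x)=F(s,t,x)-\frac s2(\beta^2\mathcal E+1)-\frac1{2b}\sum_{\ell,\tau}t_{\ell,\tau}\Delta_{\ell,\tau}-4n^{-1/3}\sum_k4^{-k}(x_k-2)^2 .
\]

\begin{claim}\label{clm:initial}
The maximum of $\Theta$ is attained. Uniformly in $t$ and $x$,
\[
\Theta(0,t,x)\le\frac{\beta\gamma\pi_1}2\Bigl(\rho+\frac1z\Bigr)+\frac\beta{2\gamma}\log(1+z\rho)+O(n^{-1/3}).
\]
\end{claim}
\begin{proof}
Removing the $Y_k$ changes $F$ by $O(n^{-1/3})$. Set $\mu_{0,\tau}=1/d_{0,\tau}$ and $\mu_{\ell,\tau}=\mu_{\ell-1,\tau}+\zeta_\ell t_{\ell,\tau}$. At $s=0$ the exponent is $\sum_j\sqrt n\,a_jy_j$, where $a_j=\beta f_j+\sum_\ell\sqrt{t_{\ell,\tau}}\,g_{\alpha|\ell,j}$ for $j\in I_\tau$. Bound each term by $a_j^2/(2\mu_{b,\tau})+\mu_{b,\tau}ny_j^2/2$. Then run the cascade recursion, using
\[
\frac1\zeta\log\Ex\exp\frac{\zeta(a+\sqrt t\,g)^2}{2\mu}=\frac{a^2}{2(\mu-\zeta t)}+\frac1{2\zeta}\log\frac\mu{\mu-\zeta t}\qquad(\mu>\zeta t).
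\]
This yields
\[
2F(0,t,x)\le\beta^2\pi_1\max_\tau d_{0,\tau}+\frac1b\sum_\tau\Bigl(\mu_{b,\tau}\phi_\tau+\sum_\ell\frac1{\zeta_\ell}\log\frac{\mu_{\ell,\tau}}{\mu_{\ell-1,\tau}}\Bigr)+O(n^{-1/3}).
\]
Fix $\tau$ and drop it from the notation. By \eqref{eq:Delta},
\[
\sum_\ell t_\ell\Delta_\ell=\mu_b\phi+\sum_\ell\frac{\mu_\ell d_\ell-\mu_{\ell-1}d_{\ell-1}}{\zeta_\ell}.
\]
Let $\omega_\ell=\mu_\ell d_\ell-1-\log(\mu_\ell d_\ell)$. Then $\omega_\ell\ge0$ and $\omega_0=0$. Since $1/\zeta_\ell$ is decreasing,
\[
\mu_b\phi+\sum_\ell\frac1{\zeta_\ell}\log\frac{\mu_\ell}{\mu_{\ell-1}}-\sum_\ell t_\ell\Delta_\ell
=\sum_\ell\frac1{\zeta_\ell}\log\frac{d_{\ell-1}}{d_\ell}-\sum_\ell\frac{\omega_\ell-\omega_{\ell-1}}{\zeta_\ell}
\le\sum_\ell\frac1{\zeta_\ell}\log\frac{d_{\ell-1}}{d_\ell}-\frac{\omega_b}{\zeta_b}.
\]
Averaging over $\tau$ and using \eqref{eq:entropy} proves the bound. The terms $-\omega_b/\zeta_b$ force $\Theta(0,t,x)\to-\infty$ as $\|t\|\to\infty$. Since $\partial_sF$ is bounded, the same holds uniformly in $s$. The maximum is therefore attained, by continuity and compactness in the product topology.
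\end{proof}

\begin{claim}\label{clm:contact}
For large $n$, uniformly in the data of the lemma, every maximizer of $\Theta$ has $s=0$.
\end{claim}
\begin{proof}
Suppose that there are maximizers with $s>0$ along a sequence $n\to\infty$. Pass to a subsequence along which $\phi$ and the coefficients of $\xi$ converge, and the overlap arrays converge in law. At a maximizer, $\partial_s\Theta\ge0$ and $\partial_{t_{\ell,\tau}}\Theta\le0$. By \eqref{eq:derivs},
\begin{equation}\label{eq:contact}
\Ex\langle\xi(\phi)-\xi(R)\rangle\ge\mathcal E+\beta^{-2},\qquad
\Ex\langle R_\tau1_{\alpha|\ell=\alpha'|\ell}\rangle\ge\int_{\zeta_\ell}^1p_\tau(u)\,du-\delta .
\end{equation}

We first verify \eqref{eq:GG} in the limit. Fix $k$, and put $W=n^{1/3}2^{-k}Y_k(y)$. The last bound in \eqref{eq:derivs} forces $2\le x_k\le11/4$. Regard $\varphi$ as a convex function of $x_k$, with derivative $\langle W\rangle$. Maximality gives
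\[
\Ex\varphi(x_k+u)-\Ex\varphi(x_k)-u\,\Ex\langle W\rangle\le4n^{2/3}u^2\qquad(|u|\le1/4).
\]
Hence $\Ex\langle(W-\langle W\rangle)^2\rangle=\Ex\varphi''\le8n^{2/3}$. By convexity, $\langle W\rangle$ lies between the two difference quotients of $\varphi$ with step $u=n^{-1/12}$. Since $\mathrm{Var}\,\varphi=O(n)$,
\[
\Ex\bigl|\langle W\rangle-\Ex\langle W\rangle\bigr|=O(\sqrt n/u+n^{2/3}u)=O(n^{7/12}).
\]
Thus $\Ex\langle|W-\Ex\langle W\rangle|\rangle=o(n^{2/3})$. On the other hand, integration by parts gives
\[
\Ex\langle\psi W(y^1)\rangle=n^{2/3}4^{-k}x_k\,\Ex\Bigl\langle\psi\Bigl(\sum_{l\le N}Q_k(y^1,y^l)-NQ_k(y^1,y^{N+1})\Bigr)\Bigr\rangle .
\]
Compare this with $\Ex\langle\psi\rangle\,\Ex\langle W\rangle$, and note that $Q_k(y,y)$ is constant. This proves \eqref{eq:GG} for $Q_k$ in the limit.

From now on, $\phi$, $\xi$, $p$ and $\mathcal E$ denote their limits. By synchronization, the limiting law of $R$ is that of $p^*(u)$ with $u$ uniform on $[0,1]$, where each $p^*_\tau:[0,1]\to[0,\phi_\tau]$ is nondecreasing. The event $\alpha|\ell=\alpha'|\ell$ has probability $1-\zeta_\ell$, so the integral of $R_\tau$ over it is at most the integral of the quantile function of $R_\tau$ over $[\zeta_\ell,1]$. By \eqref{eq:contact}, the function
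\[
D_\tau(u)=\int_u^1(p^*_\tau-p_\tau)
\]
satisfies $D_\tau(\zeta_\ell)\ge-\delta$ for $\ell\ge1$. Also $D_\tau(1)=0$, and $D_\tau(0)\ge D_\tau(\zeta_1)$ because $p^0=0$. Between consecutive points of this list $D_\tau$ is concave. So $D_\tau\ge-\delta$ on $[0,1]$.

Now write
\[
\xi(p^*)-\xi(p)=\sum_\tau w_\tau\,(p^*_\tau-p_\tau),\qquad w_\tau(u)=\int_0^1\partial_\tau\xi\bigl(vp^*(u)+(1-v)p(u)\bigr)\,dv .
\]
Since $\xi$ has nonnegative coefficients, $w_\tau$ is nondecreasing and takes values in $[0,\partial_\tau\xi(\phi)]$. Its superlevel sets are intervals ending at $1$, and integrating over the levels gives $\int_0^1w_\tau(p^*_\tau-p_\tau)\ge-\delta\,\partial_\tau\xi(\phi)$. Therefore $\int_0^1(\xi(\phi)-\xi(p^*))\le\mathcal E$. This contradicts the first inequality in \eqref{eq:contact}.
\end{proof}

To finish, evaluate $\Theta$ at $s=1$, $t=0$ and $x=(2,2,\ldots)$. By Jensen's inequality the $Y_k$ can only increase $F$, so at this point
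\[
F\ge\frac\beta{\sqrt n}\,\Ex\max_{y\in\Y'}\bigl(H(y)+f\cdot y\bigr)-\Lambda .
\]
By Claim \ref{clm:contact}, the value of $\Theta$ here is at most the bound in Claim \ref{clm:initial}. Using \eqref{eq:energy} and dividing by $\beta$, we get
\[
\frac1{\sqrt n}\,\Ex\max_{y\in\Y'}\bigl(H(y)+f\cdot y\bigr)\le\frac\gamma2\Bigl(\xi_0(\rho)+\frac{\xi_0'(\rho)}z\Bigr)+\frac{\log(1+z\rho)}{2\gamma}+\frac{\Lambda+1/2}\beta+o(1).
\]
Since $\beta$ can be taken arbitrarily large, Lemma \ref{lem:species} follows. \qed

\end{document}
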